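\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=2.8em,itemsep=0.25em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Anosov Diffeomorphisms of Surfaces of Finite and Infinite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

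\begin{document}
\maketitle

\begin{abstract}
We prove that an Anosov diffeomorphism of a complete surface other than the
annulus has no periodic free homotopy class of essential closed curves. No
recurrence is assumed. This strengthens the theorem of Ures and Yu on isolated
planar ends, and shows that the plane, the annulus and the torus are exactly
the finite-type surfaces carrying such a map. We then construct a smooth Anosov
diffeomorphism with dense periodic points on a complete open surface. The
surface has bounded geometry and the map has bounded derivatives. This settles
the closedness problem in the negative, even in the uniform setting of
Ben Ovadia and DeWitt.
\end{abstract}

\section{Introduction}

All surfaces in this paper are connected, second countable and without
boundary. By the work of Franks and Newhouse \cite{Franks,Newhouse}, the only
closed surface with an Anosov diffeomorphism is $\T^2$. On an open surface
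hyperbolicity depends on the metric, which one asks to be complete. White
\cite{White} found a complete metric that makes a translation of the plane
Anosov, and Matsumoto \cite{Matsumoto} gave a fixed point free example that is
not conjugate to a translation. Mendes \cite{Mendes} proved that an Anosov
diffeomorphism of the plane has at most one nonwandering point.

Open examples with dense periodic points would arise as noncompact periodic
boundary leaves of $su$-laminations of partially hyperbolic diffeomorphisms in
dimension three. This led to the question whether a complete immersed surface
with such dynamics, with complete leaves and with angles bounded below, has to
be a torus \cite[Question~3.13]{CRRU}. Ben Ovadia and DeWitt \cite{BD} studied
it for \emph{uniform} Anosov diffeomorphisms. For these, the surface and the
leaves are complete, the surface has uniform charts, the splitting is uniformly
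continuous with angle bounded below, and the derivative on each bundle is
uniformly continuous and bounded away from $0$ and $\infty$. Assuming dense
periodic points, they constructed Margulis measures and proved that the surface
is closed if every unstable leaf has infinite mass.

We use the hypotheses of Ures and Yu \cite{UY}. A $C^1$ diffeomorphism $f$ of a
surface $S$ with a smooth complete Riemannian metric is called \emph{Anosov} if
the following hold.
\begin{enumerate}
\item There is a continuous $Df$-invariant splitting $TS=E^s\oplus E^u$ into
line fields.
\item For some $C>0$ and $\kappa<1$, the norms of $Df^n|_{E^s}$ and
$Df^{-n}|_{E^u}$ are at most $C\kappa^n$ for all $n\ge1$.
\item The line fields integrate uniquely to invariant foliations $W^s$ and $W^u$.
\end{enumerate}
The map satisfies \emph{Condition A} if it is Anosov and its periodic points are
dense. The main theorem of \cite{UY} says that under Condition A no isolated
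planar end is periodic, so that $\T^2$ is the only example of finite type. The
general case was left open.

\begin{problem}[{\cite[Problem~1.1]{UY}}]\label{prob}
Does Condition A force the surface to be closed?
\end{problem}

Our first result extends the theorem of Ures and Yu in two directions. It
applies to every essential (that is, not null-homotopic) closed curve, whether
or not it surrounds an end, and it needs no periodic points.

\begin{theorem}\label{thm:curves}
Let $f$ be an Anosov diffeomorphism of a complete surface $S$. Suppose that an
essential closed curve is freely homotopic to its image under a positive iterate
of $f$. Then $S$ is an open annulus and $f$ has no periodic point.
\end{theorem}

\begin{corollary}\label{cor:finite}
If an Anosov diffeomorphism of a complete surface has a periodic isolated planar
end, then the surface is a plane or an annulus and there is at most one periodic
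point. A surface of finite type carries an Anosov diffeomorphism for some
complete metric if and only if it is a plane, an annulus or a torus.
\end{corollary}

To see this, consider the curve surrounding the end. If it is null-homotopic,
the surface is a plane and Mendes's theorem applies. Otherwise its free homotopy
class is periodic and Theorem~\ref{thm:curves} applies. On an open surface of
finite type all ends are isolated, planar and periodic. Linear maps give examples
on the plane and the torus, and Remark~\ref{rem:white} gives one on the annulus.

Our second result answers Problem~\ref{prob}. By \emph{bounded geometry} we mean
that the injectivity radius is positive and that the curvature and each of its
covariant derivatives are bounded.

\begin{theorem}\label{thm:example}
There are a complete smooth Riemannian surface $S$ of bounded geometry,
homeomorphic to the complement of a Cantor set in $\T^2$, and a topologically
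mixing $C^\infty$ diffeomorphism $f$ of $S$ satisfying Condition A. The
derivatives of $f$ and $f^{-1}$ of each order are bounded, and $f$ is a uniform
Anosov diffeomorphism.
\end{theorem}

\begin{corollary}\label{cor:covers}
Smooth uniform Anosov diffeomorphisms satisfying Condition A exist, for complete
metrics of bounded geometry, on
\begin{enumerate}
\item the complement of a Cantor set in any closed orientable surface of
positive genus;
\item the orientable surface of infinite genus with one end.
\end{enumerate}
\end{corollary}

Thus the finite-type classification fails as soon as either the genus or the
number of ends may be infinite. The example of Theorem~\ref{thm:example} has a
fixed planar end, and the one-ended example has a fixed isolated end. So neither
``isolated'' nor ``planar'' can be removed from the theorem of Ures and Yu. The
infinite mass hypothesis in \cite{BD} cannot be removed either, and the intrinsic
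form of \cite[Question~3.13]{CRRU} has a negative answer. We do not claim that
our surfaces occur as $su$-leaves in closed three-manifolds.

Theorem~\ref{thm:curves} is proved in Section~\ref{sec:curves}. The proof
combines Mendes's theorem, which is also applied to lifts in \cite{HRU}, with the
axes of Barbot and Fenley \cite{Barbot,Fenley}. For Theorem~\ref{thm:example} we
remove from $\T^2$ the points whose orbits under a linear Anosov map avoid a
rectangle (Section~\ref{sec:cantor}). We then replace arclength on the leaves by
singular measures that put the removed set at infinite distance
(Section~\ref{sec:measures}), and use these measures as coordinates
(Section~\ref{sec:charts}). The idea of obtaining a differentiable structure from
leafwise measures with H\"older Jacobians is taken from Cawley's work on the
closed torus \cite{Cawley}. Corollary~\ref{cor:covers} is proved in
Section~\ref{sec:covers}.

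\section{Periodic free homotopy classes}\label{sec:curves}

Assume the hypotheses of Theorem~\ref{thm:curves}. The universal cover $P$ of $S$
carries a line field, so it is a plane. The lifted foliations are orientable,
their leaves are complete properly embedded lines, and their leaf spaces are
simply connected one-manifolds, possibly non-Hausdorff. We use two known results.
\begin{enumerate}
\item[(M)] An Anosov diffeomorphism of a complete plane has at most one
nonwandering point \cite{Mendes}.
\item[(Ax)] Let $\gamma$ be a fixed point free homeomorphism of such a leaf space.
Its \emph{axis}, the set of $x$ such that $\gamma x$ separates $x$ from
$\gamma^2x$, is nonempty. It is either a line, or a disjoint union of compact,
possibly degenerate, intervals indexed by $\Z$, on which $\gamma$ shifts the index
\cite{Barbot,Fenley}; see also \cite[Appendix~E]{BFFP}.
\end{enumerate}

By hypothesis, some lift $F$ of a positive iterate of $f$ commutes with a deck
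transformation $\gamma\ne1$, which has infinite order. After squaring $\gamma$, it
preserves the orientations of both foliations. Then
$\widehat S=P/\langle\gamma\rangle$ is an open annulus, and $F$ induces a map
$\widehat F$ on it. Passing to a power of $F$, we assume that $\widehat F$ fixes
both ends, at least doubles unstable lengths and at least halves stable lengths.

\begin{lemma}\label{lem:nocompact}
The map $\widehat F$ has no nonempty compact invariant set.
\end{lemma}

\begin{proof}
Such a set would be hyperbolic and would contain a recurrent point. By the Anosov
closing lemma \cite[Thm.~6.4.15]{KH}, $\widehat F$ would have a periodic point.
Then some $F^a\gamma^b$ with $a\ge1$ would fix a point $p\in P$. It would also fix
$\gamma p\neq p$, contrary to (M).
\end{proof}

\begin{lemma}\label{lem:closedleaves}
Each of the two foliations of $\widehat S$ has an essential closed leaf.
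\end{lemma}

\begin{proof}
By symmetry it suffices to show that $\gamma$ preserves an unstable leaf of $P$.
Suppose not, and let $\mathcal A$ be its axis in the unstable leaf space. Since $F$
commutes with $\gamma$, it preserves $\mathcal A$.

Suppose that $\mathcal A$ is a union of intervals. They form finitely many
$\gamma$-orbits, so some $F^a\gamma^b$ with $a\ge1$ preserves one of them, and
hence preserves a leaf. Its inverse contracts this complete leaf and so has a fixed
point. This contradicts Lemma~\ref{lem:nocompact}.

Suppose that $\mathcal A$ is a line. The unit speed flow along $W^u$ makes the
union of its leaves, modulo $\gamma$, a principal $\R$-bundle over the circle
$\mathcal A/\langle\gamma\rangle$. Such a bundle is trivial. Hence the continuous
$\gamma$-equivariant sections $c:\mathcal A\to P$ form a nonempty complete metric
space under the supremum of the leafwise distance. The map
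$c\mapsto F^{-1}\circ c\circ F$ is a contraction of this space. The image of its
fixed section projects to a compact invariant subset of $\widehat S$, again
contradicting Lemma~\ref{lem:nocompact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
Let $\ell$ and $\ell'$ be essential closed leaves in $\widehat S$, unstable and
stable respectively. Put $\ell_n=\widehat F^n\ell$ and $\ell'_n=\widehat F^n\ell'$.
The $\ell_n$ have different lengths, so they are disjoint. They also miss $\ell'$,
because all crossings would have the same sign, while intersection numbers in an
annulus vanish.

Disjoint essential circles in $\widehat S$ are ordered from left to right, and
$\widehat F$ preserves the order. We may assume $\ell_n<\ell_{n+1}$. Essential
curves meeting a given compact set have length bounded below, so $\ell_n$ tends to
the left end as $n\to-\infty$. If $\ell_n<\ell'$ for all $n$, the points of $\ell$
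would have nonempty compact $\omega$-limit sets, which Lemma~\ref{lem:nocompact}
forbids. Hence $\ell_m<\ell'<\ell_{m+1}$ for some $m$. The sequence $\ell'_n$ is
therefore increasing, and as its lengths tend to $0$ it tends to the right end. So
every orbit of $\widehat F$ runs from the left end to the right end.

The projections of $\ell_{-n}$ and $\ell'_n$ to $S$ are essential and arbitrarily
short. In particular $S$ is open and $\pi_1(S)$ is free. Let
$\Gamma\subset\pi_1(S)$ be a subgroup containing $\gamma$ and generated by finitely
many loops. For large $n$ these loops miss both projections, and the base point of
$\widehat S$ lies in the compact annulus between $\ell_{-n}$ and $\ell'_n$. The
lift from that point of any word in the loops stays in this annulus, so there are
only finitely many possible endpoints. Thus $\langle\gamma\rangle$ has finite index
in the free group $\Gamma$, and $\Gamma$ is cyclic. It follows that
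$\pi_1(S)\cong\Z$.

Hence $\widehat S\to S$ is a finite regular cover, and $f$ has no periodic point.
Each deck transformation of this cover commutes with a positive power of
$\widehat F$, so it cannot exchange the ends. Therefore $S$ has two ends and is an
annulus.
\end{proof}

\begin{remark}\label{rem:white}
The annulus does occur, by White's construction \cite{White}. Let $\theta(x)$ be
smooth and $1$-periodic, equal to $0$ on one interval and to $\pi/2$ on another. On
$\R\times\R/\Z$ take the metric
\[
e^{2x}(\cos\theta\,dx+\sin\theta\,dy)^2+e^{-2x}(-\sin\theta\,dx+\cos\theta\,dy)^2 .
\]
A path crossing $n\le x\le n+1$ has length at least a constant times $e^{|n|}$, so
the metric is complete. The map $(x,y)\mapsto(x+1,y)$ is Anosov for it.
\end{remark}

\section{An invariant Cantor set}\label{sec:cantor}

Let $T_0$ be the automorphism of $\T^2$ given by
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We call its unstable
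direction \emph{horizontal} and its stable direction \emph{vertical}. Segments are
compact, rectangles have horizontal and vertical sides, and length means flat
length.

Let $Q=[-r,r]^2$, with $r=1/100$, be the square centered at the fixed point $0$.
Choose a small open rectangle $B$ with $\overline B\cap Q=\varnothing$, with
vertical sides in $W^s(0)$ and horizontal sides in $W^u(0)$. We give it its own
flat coordinates, $B=(0,w)\times(0,w')$. Let $V^s\subset W^s(0)$ be a segment
containing $\{0\}\times[-r,r]\subset Q$ and both vertical sides of $B$. Define
$V^u\subset W^u(0)$ likewise. The segment $V^s$ cuts the horizontal lines, and
$V^u$ cuts the vertical lines, into pieces of lengths bounded above and bounded
below by some $c\in(0,r/2)$.

Fix a power $T$ of $T_0$ whose expanding eigenvalue $\lambda>2$ is so large that
$r/\lambda<\min(w,w')/3$ and the following hold.
\begin{enumerate}
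\item[(T1)] $T(V^s)\subset\{0\}\times[-r,r]\subset Q$.
\item[(T2)] The image of any horizontal segment of length at least $c$ contains a
crossing $[-r,r]\times\{y\}$ of $Q$ with $|y|\le r/2$, and a crossing
$[0,w]\times\{y\}$ of $B$ with $w'/3\le y\le2w'/3$.
\end{enumerate}
We require the same of $T^{-1}$, with the two directions exchanged. This is
possible because both linear foliations are minimal. Every construction and
statement below has a \emph{mirror} version, obtained by this exchange.

By (T2) there is an interval $I_+\subset[r/2,r]$ such that $T(I_+\times[-r,r])$ is
a strip of full width in $Q$. The same holds for $I_-=-I_+$. Let
$\tau:I_+\cup I_-\to[-r,r]$ be the first coordinate of $T$. For $k\ge0$, each of
$I_\pm$ contains $2^k$ intervals that $\tau^{k+1}$ maps onto $[-r,r]$. Giving each
of them mass $2^{-k}$ defines nonatomic probability measures on Cantor sets in
$I_+$ and $I_-$.

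For each $n\ge1$, copy these measures to the subintervals $\lambda^{-n}I_+$ and
$w+\lambda^{-n}I_-$ of $(0,w)$. The copies of the intervals of mass $2^{-k}$ are
called \emph{$(n,k)$-cylinders}. Let $X\subset(0,w)$ be the union of the supports
of all the copies, and let $\xi(x)$ be their total mass between $x$ and $w/2$.

The function $\xi$ is continuous and locally constant off $X$. It vanishes on the
middle third of $(0,w)$, is monotone on either side, and tends to $\infty$ at both
endpoints. On either side it maps the $(n,k)$-cylinders onto the dyadic
subintervals of $[n-1,n]$ of length $2^{-k}$. We write $Y\subset(0,w')$ and $\eta$
for the mirrors of $X$ and $\xi$, and regard $\xi,\eta$ as functions on $B$.
Property (T1) gives two facts.
\begin{enumerate}
\item[(F1)] If a horizontal segment of $\overline B$ projects onto an
$(n,k)$-cylinder, then its iterates at times $1,\dots,n+k+1$ lie in $Q$, and the
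last of them is a crossing of $Q$.
\item[(F2)] If $(x,y)\in\overline B$ and $x\in X\cup\{0,w\}$, then $T^j(x,y)\in Q$
for all $j\ge1$.
\end{enumerate}
From now on,
\[
S=\bigcup_{i\in\Z}T^iB,\qquad K=\T^2\setminus S .
\]
The set $K$ is compact and invariant, and it contains $0$.

\begin{lemma}\label{lem:cantor}
The set $K$ is a Cantor set in which periodic points are dense. In particular, $S$
is connected.
\end{lemma}

\begin{proof}
The set $S$ contains arbitrarily long horizontal and vertical segments. These cut
$\T^2$ into arbitrarily small pieces, so $K$ is totally disconnected.

Let $p\in K$ and $n\ge1$. The set $T^{-n}V^s$ cuts the horizontal line of $p$ into
segments of length $O(\lambda^{-n})$. It contains the vertical sides of $T^{-j}B$
for every $j\le n$. So the interior of each piece either lies in such a rectangle
or misses all of them. Some piece containing $p$ is of the second kind. Otherwise
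the orbit of $p$ would meet both vertical sides of $B$, contrary to (F2). By (T2)
this piece has an interior point $p'$ with $T^{n+1}p'\in\{0\}\times[-r,r]$. Then
$p'\in K\cap W^s(0)$, and its orbit misses the closed vertical sides of $B$.

The mirror argument gives a vertical segment $J\ni p'$ of length
$O(\lambda^{-n})$, and an interior point $p''\in K\cap W^u(0)$ of $J$, different
from $0$, whose orbit misses the closed horizontal sides. This orbit misses the
vertical sides too. For $j<-n$ we have $T^jp''\in Q$. For $j\ge-n$ the interior of
$T^jJ$ misses $V^u$, hence the corners of $B$. So if $T^jp''$ were on a vertical
side, $T^jp'$ would be as well.

Thus $p''$ is a homoclinic point whose orbit closure misses $\overline B$. By the
closing lemma, it is a limit of distinct periodic points whose orbits miss
$\overline B$. Hence every neighborhood of $p$ contains infinitely many periodic
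points of $K$.
\end{proof}

\section{Measures on the leaves}\label{sec:measures}

Define the \emph{depth} by $d=4\max(\xi,\eta)$ on $B$ and $d=\infty$ elsewhere.
Define the \emph{height} $h$ by
\[
h_i(z)=|i|+\max\{|i|,\,d(T^iz)\},\qquad h=\min_{i\in\Z}h_i .
\]
Each $h_i:\T^2\to[0,\infty]$ is continuous and at least $2|i|$. So $h$ is
continuous, and it is finite exactly on $S$. We call $i$ a \emph{visit} of $z$ if
$T^iz\in B$. On $S$ put $\Delta=h\circ T-h$. Comparing $h_{i-1}(Tz)$ with $h_i(z)$
gives
\begin{equation}\label{eq:Delta}
|\Delta|\le2,\qquad \Delta(z)\ge1\ \text{ if $z$ has no positive visit.}
\end{equation}
Define $\eps\in(0,1)$ by $\lambda^{12\eps}=2$, and set
\[
\varphi^u=\eps+\max\{0,1+\Delta\},\qquad\text{so that}\quad\eps\le\varphi^u\le4 .
\]
The function $\lambda^{\varphi^u}$ will be the unstable derivative. For the
endpoints $z,z'$ of a vertical segment in $S$, put
\[
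\sigma(z,z')=\sum_{n\ge0}\bigl(\varphi^u(T^nz)-\varphi^u(T^nz')\bigr).
\]
The next lemma shows that on each compact rectangle in $S$ this is a finite sum of
continuous functions.

\begin{lemma}\label{lem:constant}
Let $R\subset S$ be a compact rectangle. For all large $n$, the function
$h\circ T^n$ is constant on every vertical segment of $R$.
\end{lemma}

\begin{proof}
By compactness we may assume that $T^tR\subset B$ for some $t$. For large $n$ we
have $h_{t-n}\circ T^n=2(n-t)$ on $R$, and $h_{s-n}\circ T^n$ is larger than this
when $s<t$. Let $s>t$ and let $J\subset R$ be vertical. Every point of $T^sJ$ has a
negative visit, so by the mirror of (F2) this segment misses
$[0,w]\times(Y\cup\{0,w'\})$. Hence it either misses $B$, or lies in $B$ with $\xi$
and $\eta$ constant. In both cases $h_{s-n}\circ T^n$ is constant on $J$.
\end{proof}

\begin{lemma}\label{lem:measure}
The horizontal leaves of $S$ carry nonatomic measures $m^u$, finite and positive on
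nondegenerate segments, with the following properties.
\begin{enumerate}
\item $m^u(TE)=\int_E\lambda^{\varphi^u}\,dm^u$ for Borel subsets $E$ of a leaf.
\item If $\pi$ is the vertical holonomy between two horizontal segments of a
compact rectangle in $S$, then
$m^u(\pi E)=\int_E\lambda^{\sigma(z,\pi z)}\,dm^u(z)$.
\item Let $Z=(X\cap\lambda^{-1}I_+)\times(0,w')\subset B$. Each horizontal crossing
of $B$ meets $Z$ in a set of mass at least $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2) and its mirror, the vertical fibers of $Z$ have both endpoints in $K$. They
are therefore entire vertical leaves of $S$. Let $\nu$ be the leafwise measure
carried by $Z$ which, on each crossing of $B$, is the probability measure chosen on
$\lambda^{-1}I_+$. It is invariant under vertical holonomy in $S$. So is
\[
\mu(E)=\sum_{n\in\Z}\lambda^{-(1+\eps)n}\,\nu(T^nE),
\]
and $\mu(TE)=\lambda^{1+\eps}\mu(E)$.

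Let $I\subset S$ be a nondegenerate horizontal segment. Points of $Z$ have no
positive visit, while each point of $I$ has a visit $i$ with $|i|\le\max_Ih$. So
$\nu(T^nI)=0$ for $n<-\max_Ih$. For all $n$ we have
$\nu(T^nI)\le2+\lambda^n|I|/w$, and for large $n$ we have $\nu(T^nI)\ge1$. Hence
$0<\mu(I)<\infty$.

The measure $\mu$ is carried by $Z_*=\bigcup_nT^nZ$. On this set define
\[
a=h-\sum_{n\ge0}\max\{0,-1-\Delta\circ T^n\},\qquad m^u=\lambda^a\mu .
\]
By \eqref{eq:Delta} the sum is finite at each point, and $a=h\ge0$ on $T^nZ$ for
$n\ge0$. This gives (3). As $-\infty<a\le h$, the measure $m^u$ is nonatomic, and
finite and positive on nondegenerate segments. Moreover
$a\circ T-a=\max\{\Delta,-1\}$, that is,
\[
\varphi^u=1+\eps+a\circ T-a\quad\text{on }Z_*.
\]
This gives (1). Finally, let $z,z'\in Z_*$ bound a vertical segment in $S$. By
Lemma~\ref{lem:constant}, $a(T^nz)=a(T^nz')$ for large $n$. So the series
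$\sigma(z,z')$ telescopes to $a(z')-a(z)$, which gives (2).
\end{proof}

\begin{remark}
The measures $\mu$ are Margulis measures in the sense of \cite{BD}. For $y\in Y$,
the set $(0,w)\times\{y\}$ is an entire leaf of finite $\mu$-mass. This is why the
closedness theorem of \cite{BD} does not apply to them.
\end{remark}

We write $\varphi^s$ and $m^s$ for the mirrors of $\varphi^u$ and $m^u$. The
\emph{mass} $m(I)$ of a segment $I\subset S$ is $m^u(I)$ or $m^s(I)$, according to
its direction. The following estimate is the main step of the construction. It will
give both completeness and uniformity.

\begin{proposition}\label{prop:key}
There are $C_0>0$ and $\alpha\in(0,1)$ such that every horizontal or vertical
segment $I\subset S$ satisfies
\[
\min\{1,\osc_Ih\}\le C_0\,m(I)^\alpha ,
\]
where $\osc_Ih=\max_Ih-\min_Ih$.
\end{proposition}

\begin{proof}
We treat a horizontal $I$. After shrinking it, we may assume that
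$h(I)=[H,H+\delta]$ with $0<\delta\le1$. We first find a cylinder that accounts for
part of this oscillation. We then find many orbits through the cylinder along which
the sum of $\varphi^u$ is small.

\smallskip\noindent\emph{Step 1: a cylinder.}
Let $N_i$ be the compact set of $z\in I$ such that
\[
h(z)=h_i(z),\qquad T^iz\in X\times(0,w'),\qquad d(T^iz)=4\xi(T^iz)\ge|i| .
\]
It is empty unless $2|i|\le H+1$, which leaves at most $H+2$ indices. Suppose that
$z\in I$ lies in no $N_i$. Then each $h_i$ that attains the minimum at $z$ is
constant near $z$ in $I$, and so is $h$. Hence $h$ takes only countably many values
outside $\bigcup N_i$. Some $h(N_i)$ therefore has Lebesgue measure at least
$\delta/(H+2)$. Fix this $i$. There are $z_0,z_1\in N_i$ with
\[
\xi(T^iz_1)\ge\xi_0+\delta',\qquad\text{where }\ \xi_0=\xi(T^iz_0),\quad
\delta'=\frac{\delta}{4(H+2)} .
\]

Move along $T^iI$ from $T^iz_0$ toward $T^iz_1$. Since $\xi\to\infty$ at the
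vertical sides, $\xi$ reaches $\xi_0+\delta'$ before we leave $B$. So this initial
arc contains a segment that $\xi$ maps monotonically onto
$[\xi_0,\xi_0+\delta']$. Choose $k$ with $\delta'/8<2^{-k}\le\delta'/4$. The
interior of that interval contains a closed dyadic interval of length $2^{-k}$. We
obtain a segment $J\subset I$ such that $T^iJ\subset B$ projects onto an
$(n,k)$-cylinder for some $n\ge1$.

On $T^iJ$ we have $\eta=\eta(T^iz_0)\le\xi_0\le\xi\le\xi_0+\delta'$. Hence, for
$z\in J$,
\begin{equation}\label{eq:J}
d(T^iz)=4\xi(T^iz)\ge|i|,\qquad H\le h_i(z)=|i|+4\xi(T^iz)<H+2 .
\end{equation}
As $n-1\le\xi\le n$ on the cylinder, it follows that
\begin{equation}\label{eq:sizes}
|i|\le4n,\qquad H\le8n,\qquad|i|+4n<H+6,\qquad2^{-k}>\frac{\delta}{320\,n}.
\end{equation}

\smallskip\noindent\emph{Step 2: many returns to $B$.}
Put $j=\max(i,0)$ and $M=j+2n+k+2$. By (F1), $T^{i+n+k+1}J$ is a crossing of $Q$.
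Every crossing of $Q$ contains two disjoint segments whose images are crossings of
$Q$. By (T2) it also contains a segment whose image is a crossing of $B$ with
$\eta=0$. Since $M-1\ge(i+n+k+1)+n$, we find $2^n$ disjoint segments in $J$ which
lie in $Q$ at times $i+1,\dots,M-1$ and are crossings of $B$ with $\eta=0$ at time
$M$. Let $E$ be the set of their points that $T^M$ sends into $Z$. By
Lemma~\ref{lem:measure}(3),
\begin{equation}\label{eq:many}
m^u(T^ME)\ge2^n .
\end{equation}
For $z\in E$, the only visit after $i$ is $M$, and $d(T^Mz)\le4$.

\smallskip\noindent\emph{Step 3: the sum of $\varphi^u$.}
Fix $z\in E$ and write $d_s=d(T^sz)$. For integers $0\le t\le M$ put
\[
u(t)=t+h(T^tz)=\min_su_s(t),\qquad u_s(t)=t+|s-t|+\max\{|s-t|,d_s\},
\]
where $s$ ranges over the visits of $z$. The function $u_s$ equals
$s+\max\{s-t,d_s\}$ for $t\le s$, and it increases for $t\ge s$. So it is
nondecreasing on $t\ge0$ whenever $d_s\ge s$.

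Every visit $s\le i$ satisfies $d_s\ge s$. This is clear for $s\le0$, and it follows
from \eqref{eq:J} for $s=i$. For $0<s<i$, it follows from
\[
s+\max\{s,d_s\}=h_s(z)\ge H>h_i(z)-2\ge2i-2\ge2s .
\]
Thus $u$ is the minimum of the nondecreasing function $\min_{s\le i}u_s$ and the
nonincreasing function $u_M$. The sum of its positive increments is therefore
$\max u-u(0)$.

For $t\le j$ we have $u(t)\le u_i(j)=h_i(z)<H+2$. For $t\ge j$, using
$d_M\le4\le M-j$ and \eqref{eq:sizes}, we have
\[
u(t)\le u_M(j)=2M-j=j+4n+2k+4<H+2k+10 .
\]
Also $u(0)\ge H$ and $u(t+1)-u(t)=1+\Delta(T^tz)$. Since $M\le6n+k+2$, we conclude
that
\[
\sum_{t=0}^{M-1}\varphi^u(T^tz)\le\eps M+2k+10\le6\eps n+3k+12 .
\]

Now put $1/\alpha=3\log_2\lambda$. Lemma~\ref{lem:measure}(1), \eqref{eq:many} and
\eqref{eq:sizes} give
\[
m^u(I)\ge2^n\lambda^{-6\eps n-3k-12}
\ge\lambda^{-12}\,2^{n/2}(320\,n)^{-1/\alpha}\,\delta^{1/\alpha}.
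\]
The coefficient of $\delta^{1/\alpha}$ has a positive lower bound over $n\ge1$.
\end{proof}

\section{Uniform charts and smoothing}\label{sec:charts}

In this section $C$ denotes constants that do not depend on the point or segment
considered. The functions $\varphi^u,\varphi^s$ are bounded, and
$m(T^{\pm1}I)\le\lambda^4m(I)$. So Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:holder}
\osc_I\varphi^u+\osc_I\varphi^s\le C\,m(I)^\alpha
\end{equation}
for all horizontal and vertical segments $I\subset S$. A vertical segment $J$ with
endpoints $z,z'$ has $m(T^nJ)\le\lambda^{-\eps n}m(J)$ for $n\ge0$. Therefore
\begin{equation}\label{eq:sigma1}
|\sigma(z,z')|\le C_1\,m(J)^\alpha
\end{equation}
for some constant $C_1$. Consider next a compact rectangle in $S$ whose vertical
sides $[z_1,z_1']$ and $[z_2,z_2']$ have mass at most $1$, and whose horizontal
sides have mass at most $b\le1$. Grouping the terms along either pair of sides
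gives
\begin{equation}\label{eq:sigma2}
|\sigma(z_1,z_1')-\sigma(z_2,z_2')|
\le C\sum_{n\ge0}\min\{\lambda^{-\eps n},\lambda^{4n}b\}^\alpha\le C\,b^\beta,
\qquad\beta=\frac{\alpha\eps}{4+\eps}.
\end{equation}
We take the constants so that the mirror estimates hold as well. Fix $\rho>0$ with
\[
3\rho<\lambda^{-4},\qquad C_0(3\rho)^\alpha<1,\qquad\lambda^{C_1(3\rho)^\alpha}\le2 .
\]

\begin{lemma}\label{lem:boxes}
From each $z\in S$ there issue four horizontal and vertical segments in $S$ of mass
$\rho$. The rectangle $R_z$ that they span is embedded and lies in $S$. The
holonomies in $R_z$ from the two axes through $z$ to the parallel segments have
Jacobians in $[1/2,2]$.
\end{lemma}

\begin{proof}
By (T2) and Lemma~\ref{lem:measure}, a segment in $S$ of mass at most $3\rho$ has
length less than $c$. By Proposition~\ref{prop:key}, $h$ varies by less than $1$ on
it. Since $h$ is continuous and infinite on $K$, a segment growing from $z$ reaches
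mass $\rho$ before it reaches $K$ or length $c$. So $R_z$ is defined and embedded.

Fix a quadrant at $z$. For $0\le t\le\rho$, let $R(t)$ be the rectangle spanned by
its two segments of mass $t$. Call $t$ \emph{good} if $R(t)\subset S$ and all
horizontal and vertical segments of $R(t)$ have mass at most $2\rho$. The good
values form an interval containing $0$. In a compact rectangle in $S$, masses of
segments vary continuously, by Lemmas~\ref{lem:constant} and~\ref{lem:measure}.

For good $t$ we have $h\le h(z)+2$ on $R(t)$. So a limit of such rectangles lies in
$S$, and the good values form a closed set. If $t<\rho$ is good and $t'>t$ is close
to $t$, then $R(t')\subset S$ and its segments have mass less than $3\rho$. By
\eqref{eq:sigma1} and its mirror, its holonomies have Jacobians in $[1/2,2]$. Its
segments then have mass at most $2t'$, so $t'$ is good. Hence $\rho$ is good, and
the bound on the Jacobians follows in the same way.
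\end{proof}

\begin{proposition}\label{prop:C1}
The surface $S$ has an oriented $C^{1+\beta}$ atlas of charts
$\Phi_z:\operatorname{int}R_z\to(-\rho,\rho)^2$, with $\Phi_z(z)=0$, and a complete
Riemannian metric $g_0$, with the following properties.
\begin{enumerate}
\item The transition maps are uniformly $C^{1+\beta}$. In the charts, $g_0$ is
uniformly $C^\beta$ and uniformly equivalent to the Euclidean metric.
\item The maps $T^{\pm1}$ are uniformly $C^{1+\beta}$ in the charts.
\item The horizontal and vertical line fields are orthogonal. The derivative of $T$
expands the first by $\lambda^{\varphi^u}$, and that of $T^{-1}$ expands the second
by $\lambda^{\varphi^s}$.
\end{enumerate}
\end{proposition}

\begin{proof}
To define $\Phi_z(q)$, project $q$ to the two axes of $R_z$ and record the signed
masses from $z$ to the projections. A transition map has the form
$(s,t)\mapsto(\psi_1(s),\psi_2(t))$. Each $\psi_l$ is a holonomy in one box followed
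by a holonomy in the other, written in the mass parameter. By
Lemma~\ref{lem:measure}(2), Lemma~\ref{lem:boxes} and \eqref{eq:sigma2}, its
derivative lies in $[1/4,4]$ and is uniformly $C^\beta$.

Let $g_0$ be the metric for which the two foliations are orthogonal and have
arclengths $m^u$ and $m^s$. In a chart it reads $p_1^2\,ds^2+p_2^2\,dt^2$, where
$p_1,p_2\in[1/2,2]$ are the Jacobians of Lemma~\ref{lem:boxes}. The function $p_1$
is uniformly H\"older in $t$ by \eqref{eq:sigma1} and in $s$ by \eqref{eq:sigma2},
and symmetrically for $p_2$. Every point is the center of a chart, so all closed
balls of some fixed radius are compact. Thus $g_0$ is complete.

Finally, $\Phi_{Tz}\circ T\circ\Phi_z^{-1}$ is a product map on a square of uniform
size. By Lemma~\ref{lem:measure}(1) and its mirror, the factors have derivatives
$\lambda^{\varphi^u}$ and $\lambda^{-\varphi^s\circ T}$, evaluated on the axes.
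Together with \eqref{eq:holder}, this gives (2) and (3).
\end{proof}

It remains to raise the regularity. The arguments are the usual ones for closed
surfaces, with the uniform charts taking the place of compactness.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The metric.} By the Korn--Lichtenstein theorem \cite{Chern}, a $C^\beta$
metric has isothermal coordinates of class $C^{1+\beta}$. Here they can be chosen
uniformly. Indeed, $g_0$ is Euclidean at the center of each chart. After rescaling
by a fixed large factor and cutting off, its Beltrami coefficient is as small as we
wish in $C^\beta$, and the solution by successive approximations is
$C^{1+\beta}$-close to the identity. We obtain positively oriented isothermal charts
$\zeta_z$ onto $\{|\zeta|<3\}$, centered at $z$, such that
$\zeta_z\circ\Phi_z^{-1}$ and its inverse are uniformly $C^{1+\beta}$.

The transition maps between these charts are holomorphic, and we give $S$ the
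smooth structure they define. By Cauchy's estimates, their derivatives of each order
are uniformly bounded on the overlaps of the discs $\{|\zeta_z|\le2\}$. Take a
maximal separated set $\{z_l\}$, with separation so small that the discs
$\{|\zeta_{z_l}|<1\}$ cover $S$. By comparison of areas, each of these charts meets
boundedly many others. Let $\chi\ge0$ be smooth, supported in $\{|\zeta|<2\}$ and
equal to $1$ on $\{|\zeta|\le1\}$. Then
\[
g=\sum_l\chi(\zeta_{z_l})\,|d\zeta_{z_l}|^2
\]
is smooth and uniformly equivalent to $g_0$, and its derivatives of each order are
uniformly bounded on the discs $\{|\zeta_z|\le2\}$. Hence $g$ is complete and has
bounded geometry.

\smallskip\noindent\emph{The map.} Take a cover of the same kind by smaller discs,
each of which $T$ maps well inside a chart. Split it into finitely many families of
disjoint discs. Start with $F=T$ and treat the families in turn. On each disc of the
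current family, replace $F$ in coordinates by $(1-\chi)F+\chi\,(F*\omega)$. Here
$\chi$ is the rescaled cutoff, and $\omega$ is a mollifier whose radius depends only
on the family.

At each stage $F$ is uniformly $C^{1+\beta}$, so the change is uniformly as
$C^1$-small as we wish. The new map is smooth, with uniform bounds, where $\chi=1$
and wherever the previous one was. We end with a $C^\infty$ map $f$ that has bounded
derivatives of each order and is uniformly as $C^1$-close to $T$ as we wish. It is a
local diffeomorphism of a complete surface with $\|(Df)^{-1}\|$ bounded, hence a
covering. Being homotopic to $T$, it is a diffeomorphism. The derivatives of $f^{-1}$
are then bounded as well.

\smallskip\noindent\emph{Hyperbolicity.} Since $\varphi^u,\varphi^s\ge\eps$, narrow
cones about the horizontal and vertical directions are mapped strictly into
themselves and expanded by $DT$ and $DT^{-1}$ respectively, with uniform margins.
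The same is then true for $f$. So $f$ has a uniformly hyperbolic splitting inside
these cones, and its angle is bounded below. The splitting is a uniform limit of
iterates of uniformly continuous line fields, so it is uniformly continuous.

Along any sufficiently fine pseudo-orbit, and in charts of a fixed small size, both
$T$ and $f$ are uniformly $C^1$-small perturbations of one sequence of diagonal
hyperbolic linear maps. The Hadamard--Perron theorem for sequences of maps
\cite[Thm.~6.2.8]{KH} therefore gives the stable and unstable foliations of $f$. A
curve tangent to $E^s$ is contracted exponentially and so lies in a stable leaf, and
similarly for $E^u$. Thus both bundles are uniquely integrable. The leaves are
complete because $g$ is. Hence $f$ is a uniform Anosov diffeomorphism.

\smallskip\noindent\emph{Periodic points.} The same description in charts gives
shadowing and expansivity for $T$ and $f$, with constants that do not deteriorate as
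$f$ approaches $T$ (compare \cite[\S2.1]{BD}). So, for $f$ close to $T$, the
$T$-orbit of each $z$ is shadowed by the $f$-orbit of a unique point $\Theta(z)$,
and conversely. By expansivity, $\Theta$ is a bijection with
$\Theta\circ T=f\circ\Theta$. If $z_l\to z$, then $\Theta(z_l)$ stays in a compact
set and each of its limit points shadows the orbit of $z$. So $\Theta$ is
continuous, and likewise $\Theta^{-1}$.

Since $S$ is open and invariant in $\T^2$, the map $T|_S$ is topologically mixing
and has dense periodic points. The same follows for $f$. Lemma~\ref{lem:cantor}
gives the topological type of $S$.
\end{proof}

As $f$ is at bounded distance from $T$, it fixes the planar end corresponding to
$0\in K$.

\section{Higher genus and one end}\label{sec:covers}

Completeness, bounded geometry and uniform hyperbolicity pass to any cover to which
an iterate of $f$ lifts. So only the topology of the cover and the density of
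periodic points need attention. Homology and cohomology have coefficients in $\Z/2$,
and $f$ acts on them as $T$ does.

Let $O\subset K$ be a nonempty finite set of even cardinality. Exactly four classes
in $H^1(\T^2\setminus O)$ take the value $1$ on a small loop around each point of
$O$. Let $c_O\in H^1(S)$ be the restriction of one of them. If $T^mO=O$, then $T^m$
permutes the four classes, so $T^{12m}$ fixes $c_O$.

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
(1) Genus one is Theorem~\ref{thm:example}. For genus $q\ge2$, let $O$ consist of
$2q-2$ periodic points of $K$. The double cover of $S$ defined by $c_O$ is the
complement of a Cantor set in a double cover of $\T^2$ branched over $O$, which has
genus $q$. An iterate of $f$ lifts to it. The cover is finite, so periodic points
remain dense.

(2) Let $G=H_1(S)/(f_*^{12}-1)H_1(S)$, and let $\pi:\widehat S\to S$ be the regular
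cover with group $G$. The map $f$ has a lift $\widehat f$, and $\widehat f^{12}$
commutes with $G$. If $f^{12m}$ fixes $\pi(x)$, then $\widehat f^{12m}x=\gamma x$
for some $\gamma\in G$. As $\gamma^2=1$, we get $\widehat f^{24m}x=x$. So
$\widehat f$ has dense periodic points.

Let $D\subset\T^2$ be an open disc meeting $K$. We claim that the image $G_D$ of
$H_1(D\setminus K)$ in $G$ is infinite. By Lemma~\ref{lem:cantor}, for any $N$ there
are distinct periodic orbits $O_1,\dots,O_N\subset K\setminus\{0\}$ meeting $D$. Add
$0$ to those of odd cardinality. The classes $c_{O_l}$ factor through $G$. For each
$l$, choose a loop in $D\setminus K$ bounding a disc that contains a point of
$O_l\setminus\{0\}$ and no other point of $O_1\cup\dots\cup O_N$. These loops are
dual to the classes $c_{O_l}$, so $\dim G_D\ge N$. This proves the claim.

The surface $S$ is exhausted by compact sets
$\Sigma=\T^2\setminus(D_1\cup\dots\cup D_N)$, where the $D_l$ are open discs with
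disjoint closures that cover $K$ and each meet $K$. Call the components of
$\pi^{-1}(\Sigma)$ \emph{blocks}. They are compact, because finitely generated
subgroups of $G$ are finite. Any compact subset of $\widehat S$ lies in a finite
union $L$ of blocks, for some $\Sigma$. We show that $\widehat S\setminus L$ is
connected.

By the claim, each component of $\pi^{-1}(D_l\setminus K)$ is adjacent to infinitely
many blocks. Each block is adjacent to $U=\pi^{-1}(D_1\setminus K)$. So every point
of $\widehat S\setminus L$ can be joined to $U$ outside $L$. Given two points of
$U$, join them by a path in $\widehat S$. Since $G_{D_1}$ is infinite, some
$G_{D_1}$-translate of this path misses $L$. Since $G$ is abelian, $G_{D_1}$
preserves every component of $U$. So the translate joins the same two components of
$U$, and $\widehat S\setminus L$ is connected.

Thus $\widehat S$ is an orientable open surface with one end. It carries an Anosov
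diffeomorphism with dense periodic points, so by Corollary~\ref{cor:finite} its
genus is infinite.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barbot} T. Barbot, \emph{Actions de groupes sur les 1-vari\'et\'es non
s\'epar\'ees et feuilletages de codimension un}, Ann. Fac. Sci. Toulouse Math. (6)
\textbf{7} (1998).

\bibitem{BFFP} T. Barthelm\'e, S. Fenley, S. Frankel and R. Potrie, \emph{Partially
hyperbolic diffeomorphisms homotopic to the identity in dimension 3, Part I: The
dynamically coherent case}, arXiv:1908.06227.

\bibitem{BD} S. Ben Ovadia and J. DeWitt, \emph{Anosov diffeomorphisms of open
surfaces}, arXiv:2407.16650.

\bibitem{CRRU} P. Carrasco, F. Rodriguez Hertz, J. Rodriguez Hertz and R. Ures,
\emph{Partially hyperbolic dynamics in dimension three}, Ergodic Theory Dynam.
Systems \textbf{38} (2018).

\bibitem{Cawley} E. Cawley, \emph{The Teichm\"uller space of an Anosov
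diffeomorphism of $T^2$}, Invent. Math. \textbf{112} (1993).

\bibitem{Chern} S.-S. Chern, \emph{An elementary proof of the existence of
isothermal parameters on a surface}, Proc. Amer. Math. Soc. \textbf{6} (1955).

\bibitem{Fenley} S. Fenley, \emph{Pseudo-Anosov flows and incompressible tori},
Geom. Dedicata \textbf{99} (2003).

\bibitem{Franks} J. Franks, \emph{Anosov diffeomorphisms}, in Global Analysis, Proc.
Sympos. Pure Math. \textbf{14}, Amer. Math. Soc., 1970.

\bibitem{HRU} A. Hammerlindl, J. Rodriguez Hertz and R. Ures, \emph{Ergodicity and
partial hyperbolicity on Seifert manifolds}, J. Mod. Dyn. \textbf{16} (2020).

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of
Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Matsumoto} S. Matsumoto, \emph{An example of planar Anosov diffeomorphisms
without fixed points}, arXiv:1907.00495.

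\bibitem{Mendes} P. Mendes, \emph{On Anosov diffeomorphisms on the plane}, Proc.
Amer. Math. Soc. \textbf{63} (1977).

\bibitem{Newhouse} S. Newhouse, \emph{On codimension one Anosov diffeomorphisms},
Amer. J. Math. \textbf{92} (1970).

\bibitem{UY} R. Ures and T. Yu, \emph{Anosov diffeomorphisms of finite-type
surfaces}, arXiv:2609.18253.

\bibitem{White} W. White, \emph{An Anosov translation}, in Dynamical Systems
(Salvador, 1971), Academic Press, 1973.

\end{thebibliography}
\end{document}
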